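\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{On Betti numbers of manifolds with odd signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study which sequences of integers are the Betti numbers of a closed oriented manifold. Only odd signature presents a difficulty, and we control it with explicit bases of the cobordism groups at the prime $2$. We prove that a topological, or PL, rational projective plane of dimension $n$ exists if and only if $n=4$, or $n=8m$ where $m$ has at most two non-zero binary digits. So there are infinitely many such dimensions, the first new one being $24$. In the smooth, PL and topological categories, we also determine all the sets of degrees that can carry the rational cohomology of a manifold with odd signature. Up to a restriction on the middle Betti number, we reduce the whole realization problem to commutative algebra.
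\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a closed connected oriented manifold of dimension $n$, and let $b_i=\dim H^i(M;\Q)$. Poincar\'e duality gives
\[
b_0=b_n=1,\qquad b_i=b_{n-i},\qquad b_{n/2}\ \text{is even if}\ n\equiv 2 \bmod 4.
\]
We call a sequence of non-negative integers with these properties a \emph{Poincar\'e sequence} of dimension $n$. The \emph{Betti number realization problem} asks which of them come from a manifold (see \cite[Section 7]{LL}). Connected sums of products of two spheres realize them all, except when $n=4k$ and $b_{2k}$ is odd. In that case the signature is odd. Some Pontryagin number is then non-zero, and the cohomology has to make room for it.

The extreme case is a \emph{rational projective plane}, that is, a closed oriented manifold with $H^\ast(M;\Q)\cong\Q[x]/(x^3)$. By Adams \cite{Adams}, manifolds with this cohomology over $\Z$ occur only in dimensions $4$, $8$ and $16$. Su \cite{Su} found smooth rational projective planes in dimension $32$. Fowler and Su \cite{FS} showed that the dimension of a smooth one, if larger than $8$, has the form $8(2^a+2^b)$. Kennard and Su \cite{KS} proved that the dimensions up to $512$ are exactly
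\[
4,\ 8,\ 16,\ 32,\ 128,\ 256,
\]
and they report independent work of Kreck and Zagier with the same result. They leave open whether there are infinitely many dimensions, and whether any dimension $8(2^a+2^b)$ with $a\neq b$ occurs. For general Poincar\'e sequences, Li and Lin \cite{LL} point out that no construction is known in the dimensions without a rational projective plane.

In this paper, we settle the problem of rational projective planes for PL and topological manifolds, and we treat general Poincar\'e sequences in all three categories $\CAT=\Diff$, $\PL$, $\Top$. Our use of explicit bases is in the spirit of the work of Han and Huang \cite{HH} on $24$ dimensional String manifolds, which does not discuss this problem. They find an explicit integral basis of a cobordism group, so that a divisibility statement about all manifolds becomes a computation on the basis. Their basis uses fractional combinations of Kervaire--Milnor manifolds, following Mahowald--Hopkins \cite{MH}, and a highly connected manifold whose signature is adjusted by an $E_8$ summand. Similar devices appear here in every dimension. Our other inputs are the generators of topological cobordism found by Madsen and Milgram \cite{MM74,MM79}, and the rational surgery of Barge \cite{Barge} and Sullivan \cite{Sullivan}.

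Throughout, $\alpha(n)$ is the number of ones in the binary expansion of $n$, and $\nu$ is the $2$-adic valuation.

\subsection{Rational projective planes}
\begin{theorem}\label{planethm}
The following are equivalent.
\begin{enumerate}
\item There is a topological rational projective plane of dimension $n$.
\item There is a simply connected PL rational projective plane of dimension $n$.
\item Either $n=4$, or $n=8m$ with $\alpha(m)\leq 2$.
\end{enumerate}
In each such dimension $n\geq 8$ there are infinitely many homeomorphism types.
\end{theorem}
The list of dimensions begins
\[
4,\ 8,\ 16,\ 24,\ 32,\ 40,\ 48,\ 64,\ 72,\ 80,\ 96,\ 128,\ \ldots
\]
Thus both questions of Kennard and Su have a positive answer for PL manifolds. An explicit cobordism class in dimension $24$ is given in Remark \ref{24remark}. By \cite{KS}, no smooth manifold has the rational cohomology of this example. Taking connected sums with products of spheres, we obtain the following.

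\begin{corollary}
Every Poincar\'e sequence of dimension $n$ is realized by a topological manifold if and only if $4\nmid n$ or $n$ is as in Theorem \ref{planethm}. The same holds for PL manifolds.
\end{corollary}

\subsection{Degrees of the rational cohomology}
For a positive integer $n$, put
\[
t(n)=\begin{cases}0 & \text{if }\CAT=\Diff,\\ \max(\alpha(n)-3,\,0) & \text{if }\CAT=\PL,\Top,\end{cases}
\qquad\quad q(n)=2^{\alpha(n)-1-t(n)}.
\]
Call $n$ \emph{admissible} if $2^{t(n)}$ divides $n$. A \emph{$\CAT$-decomposition} of $k$ is an expression
\[
k=q(n_1)n_1+\cdots+q(n_r)n_r
\]
with admissible $n_j$, not necessarily distinct. Its \emph{partial sums} are the integers $\sum a_jn_j$ with $0\leq a_j\leq q(n_j)$.

\begin{theorem}\label{degreethm}
Let $k\geq 2$, and let $b$ be a Poincar\'e sequence of dimension $4k$ with $b_{2k}$ odd.
\begin{enumerate}
\item If a $\CAT$ manifold realizes $b$, then $k$ has a $\CAT$-decomposition such that $b_{4i}\neq0$ for every partial sum $i$.
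\item There is a constant $C(k)$ for which the converse holds whenever $b_{2k}$, and all the non-zero $b_{4i}$ with $0<i<k$, are at least $C(k)$.
\end{enumerate}
\end{theorem}
This determines all the sets $\{i\mid b_i(M)\neq 0\}$ for manifolds with odd signature. For smooth manifolds with cohomology in three degrees, part (1) is the condition of Fowler and Su.

For instance, if $k$ is odd then some $q(n_j)n_j$ is odd, which forces $n_j=1$. So \emph{a closed oriented topological manifold of dimension $8j+4$ with odd Euler characteristic has $b_4\neq 0$}. The answer also depends on the category. The PL-decomposition $120=4\cdot 30$ gives a $480$ dimensional PL manifold with odd signature whose rational cohomology lies in degrees divisible by $120$. There is no such smooth manifold, because $30$, $60$, $90$ and $120$ all have $q=8$ in the smooth case.

\subsection{Sizes of the Betti numbers}
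A \emph{$\CAT$-algebra of weight $k$} is a commutative graded $\Zt$-algebra $R=R_0\oplus\cdots\oplus R_k$ with two properties. First, each $R_i$ is free of finite rank, and $R_0$ and $R_k$ have rank one. Second, $R_k$ is generated by a product
\[
y_1^{q(n_1)}\cdots y_r^{q(n_r)},\qquad y_j\in R_{n_j},\quad n_j\ \text{admissible}.
\]

\begin{theorem}\label{sizethm}
Let $k\geq 2$, and let $b$ be a Poincar\'e sequence of dimension $4k$ with $b_{2k}$ odd.
\begin{enumerate}
\item If a $\CAT$ manifold realizes $b$, then there is a $\CAT$-algebra $R$ of weight $k$ with $\rk R_i\leq b_{4i}$ for all $i$.
\item Let $\CAT=\PL$ or $\Top$, and let $R$ be as in (1). Put $\rho=\rk R_{k/2}$, with $\rho=0$ for odd $k$. If $\rho=0$ or $b_{2k}\geq\rho+3$, then a PL manifold realizes $b$.
\item Let $\CAT=\Diff$, and let $R$ be as in (1). If $b_{2k}\geq c(k)$, a constant depending only on $k$, then a smooth manifold realizes $b$.
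\end{enumerate}
\end{theorem}
In particular, condition (1) is necessary and sufficient for PL and topological manifolds in all dimensions $8j+4$. We record two consequences.

\begin{corollary}\label{tablecoro}
A Poincar\'e sequence of dimension $n=4k\leq 52$ with $b_{2k}$ odd is realized by a topological manifold, or equivalently by a PL manifold, exactly under the following condition.
\[
\begin{array}{c|l}
n & \text{condition}\\ \hline
4,\,8,\,16,\,24,\,32,\,40,\,48 & \text{none}\\
12,\,20,\,36 & b_4\neq0\\
28 & b_4b_{12}\neq 0\\
44 & b_4b_{20}\neq0\ \text{ or }\ b_4b_8b_{12}\neq 0\\
52 & b_4b_{24}\neq0\ \text{ or }\ b_4b_{16}b_{20}\neq 0
\end{array}
\]
\end{corollary}

\begin{corollary}\label{gapcoro}
Every smooth $4k$-manifold with odd signature has total Betti number greater than $\alpha(k)$. If $\alpha(k)\geq3$ and $2^{\alpha(k)-1}$ divides $k$, then some PL $4k$-manifold with odd signature has total Betti number $9$.
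\end{corollary}

\subsection{Discussions on the questions of Kennard and Su}
For smooth manifolds their two questions remain open. Theorem \ref{planethm} shows that the condition of Fowler and Su is exactly the topological one. Its proof also shows that, in the dimensions of the theorem, the prime $2$ gives no further obstruction to a smooth example. What remains are the odd prime factors of numerators of Bernoulli numbers studied in \cite{KS}. In the PL category these primes disappear, since the $E_8$ plumbing closes up to a manifold of signature $8$.

The same primes are the reason for the constant $c(k)$ in Theorem \ref{sizethm}. We do not determine its best value. For PL manifolds and even $k$, that theorem leaves undecided the cases with $\rho>0$ and $\rho\leq b_{2k}\leq\rho+2$.

\subsection{Organization of the paper}
Section \ref{proofsec} deduces the results above from three statements that are proved later. Section \ref{basissec} describes bases of the cobordism groups at the prime $2$. Section \ref{Lsec} uses them to compute the $L$-class modulo $2$, which gives the obstructions. Section \ref{constrsec} constructs cobordism classes with odd signature in three steps. Appendix \ref{surgerysec} contains the surgery argument that turns these classes into manifolds with the required cohomology.

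\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Proof of Theorems \ref{planethm}, \ref{degreethm} and \ref{sizethm}}\label{proofsec}
Give the Pontryagin class $p_i$ weight $i$, and write $\Q[p]=\Q[p_1,p_2,\ldots]$. Topological manifolds have rational Pontryagin classes, and the signature theorem holds for them. So in each category a closed oriented $4k$-manifold defines an element of
\[
\Omega_k:=\Omega^{SO}_{4k}\otimes\Q=\mathrm{Hom}(\Q[p]_k,\Q).
\]
Let $\Lambda_k^{\CAT}\subset\Omega_k$ be the $\Zt$-span of the $\CAT$ manifolds. Then $\Lambda^{\CAT}=\bigoplus_k\Lambda_k^{\CAT}$ is a subring of $\Omega=\bigoplus_k\Omega_k$. Every element of $\Lambda_k^{\CAT}$ has an odd multiple that is represented by a $\CAT$ manifold.

For $0\neq Z\in\Omega_k$, the \emph{Pontryagin algebra} $A(Z)$ is the graded algebra
\[
A_i(Z)=\Q[p]_i\big/\{c\mid\langle cc',Z\rangle=0\ \text{for all}\ c'\in\Q[p]_{k-i}\},\qquad 0\leq i\leq k.
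\]
It satisfies Poincar\'e duality. Let $\phi_Z$ be its non-degenerate symmetric form on $A_{k/2}(Z)$, and let $\phi_Z$ be the zero space if $k$ is odd.

For $n\geq 2$, let $W_n$ be Milnor's closed PL manifold of dimension $4n$, obtained by coning off the boundary of the $E_8$ plumbing. It has signature $8$, and $p_n$ is its only non-zero Pontryagin number. Hence adding a multiple of $W_k$ to $Z$ changes neither $\phi_Z$ nor $A_i(Z)$ for $0<i<k$.

The following three results are proved in Section \ref{Lsec}, Section \ref{constrsec} and Appendix \ref{surgerysec}.

\begin{theorem}\label{Lthm}
For each category there are a graded $\Zt$-subalgebra $T\subset\Zt[p]$ and elements $z_n\in T_n$, one for each admissible $n$, such that for all $k$:
\begin{enumerate}
\item $\langle c,Z\rangle\in\Zt$ for all $c\in T_k$ and $Z\in\Lambda_k^{\CAT}$;
\item the Hirzebruch polynomial $L_k$ lies in $T_k$, and modulo $2T_k$ it is a sum of monomials in the powers $z_n^{q(n)}$.
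\end{enumerate}
\end{theorem}

\begin{theorem}\label{classthm}
Let $\CAT=\Diff$ or $\PL$, and let $R$ be a $\CAT$-algebra of weight $k$. There is a class $Z\in\Lambda_k^{\CAT}$ with odd signature such that $\dim A_i(Z)\leq\rk R_i$ for all $i$.
\end{theorem}

\begin{theorem}\label{surgerythm}
Let $\CAT=\Diff$ or $\PL$ and $k\geq2$. Let $N$ be a closed oriented $\CAT$ manifold of dimension $4k$ and signature $\sigma\neq0$. Let $(V,\psi)$ be a non-degenerate rational symmetric form such that $\phi_N\oplus\psi$ is Witt equivalent to $\sigma\langle1\rangle$. Then $N$ is cobordant to a simply connected $\CAT$ manifold $M$ with
\[
H^\ast(M;\Q)\cong A(N)\oplus V.
\]
Here $A_i(N)$ has degree $4i$ and $V$ has degree $2k$. The product on $V$ is given by $\psi$, and $A_i(N)\cdot V=0$ for $i>0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sizethm}]
(1) Let $M$ realize $b$, and let $R$ be the image of $T$ in $H^{4\ast}(M;\Q)$. Each $R_i$ is finitely generated and torsion free, so it is free of rank at most $b_{4i}$. By Theorem \ref{Lthm}(1), evaluation on $[M]$ embeds $R_k$ in $\Zt$. Since $\langle L_k,[M]\rangle$ is odd, Theorem \ref{Lthm}(2) gives a monomial in the $z_n^{q(n)}$ with odd value on $[M]$. This monomial generates $R_k$.

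For (2) and (3), Theorem \ref{classthm} gives a PL or smooth manifold $N$ with odd signature $\sigma$ and $\dim A_i(N)\leq\rk R_i$. Let $\psi$ be the anisotropic form in the Witt class of $\sigma\langle1\rangle-\phi_N$. An indefinite rational form of rank at least $5$ is isotropic \cite[Chapter IV]{Serre}, so
\begin{equation}\label{rankeq}
\rk\psi\leq\max\big(4,\ |\sigma-\Sig(\phi_N)|\big).
\end{equation}
Theorem \ref{surgerythm} gives a manifold $M$ with $b_j(M)\leq b_j$ for $j\neq 2k$, and with odd middle Betti number $\rk\phi_N+\rk\psi$. If this number is at most $b_{2k}$, then a connected sum of $M$ with products of spheres realizes $b$. It remains to bound it.

(2) We may first add multiples of $W_k$ to $N$ so that $|\sigma-\Sig(\phi_N)|\leq4$. By (\ref{rankeq}), $b_{2k}(M)\leq\rho+4$. Both $b_{2k}(M)$ and $b_{2k}$ are odd, so $b_{2k}\geq\rho+3$ implies $b_{2k}(M)\leq b_{2k}$. If $\rho=0$, we instead replace $N$ by $\sigma N-\frac{\sigma^2-1}{8}W_k$. This class has signature $1$, so $\psi=\langle1\rangle$ and $b_{2k}(M)=1$.

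(3) We may replace $R$ by the subalgebra generated by $y_1,\ldots,y_r$. As $r\leq k$, only finitely many sequences $(\rk R_i)_i$ then occur. Choose one algebra and one manifold $M$ for each of them, and let $c(k)$ be the largest of the numbers $b_{2k}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degreethm}]
(1) Take $R$ from Theorem \ref{sizethm}(1). Every divisor $\prod y_j^{a_j}$ of the generator of $R_k$ is non-zero. So $R_i\neq0$ for each partial sum $i$.

(2) To a decomposition we attach the $\CAT$-algebra
\begin{equation}\label{monomialeq}
R=\Zt[y_1,\ldots,y_r]\big/\big(y_1^{q(n_1)+1},\ldots,y_r^{q(n_r)+1}\big),\qquad y_j\in R_{n_j}.
\end{equation}
It is non-zero exactly in the weights that are partial sums, and its total rank is $\prod(q(n_j)+1)\leq2^k$. By Theorem \ref{sizethm} we may take $C(k)=\max(2^k+3,c(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planethm}]
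Clearly (2) implies (1). Suppose that (1) holds. Then $n=4k$ and $b_{2k}=1$, and we may assume $k\geq2$. By Theorem \ref{degreethm}, $k$ has a $\Top$-decomposition with all partial sums in $\{0,k/2,k\}$. So $\sum q(n_j)\leq2$. Note that $q(n_j)=1$ means $\alpha(n_j)=1$, and $q(n_j)=2$ means $\alpha(n_j)=2$. If $\sum q(n_j)=1$, then $k$ is a power of $2$. If $\sum q(n_j)=2$, then every $n_j$ equals $k/2$ and $\alpha(k/2)\leq2$. This proves (3).

Suppose that (3) holds. For $n=4$ take $\CP^2$. Now let $n=8m$ with $\alpha(m)\leq2$. Let $P_i\in\Omega_i$ be the class with $p_i=1$ and all other Pontryagin numbers zero. It is a rational multiple of the almost parallelizable Kervaire--Milnor manifold. Its signature $\beta_i$ is the coefficient of $p_i$ in $L_i$, and $\nu(\beta_i)=\alpha(i)-1$ by (\ref{valeq}) below. The non-zero Pontryagin numbers of $P_m^2$ are $p_m^2=2$ and $p_{2m}=1$. Put
\[
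Z=\frac{P_m^2-P_{2m}}{2}+yP_{2m},\qquad y=\frac{2-\beta_m^2+\beta_{2m}}{2\beta_{2m}}.
\]
Then $Z$ has signature $1$. It has $p_m^2=1$ and $p_{2m}=y$, and its other Pontryagin numbers vanish.

We claim that $y\in\Zt$. If $\alpha(m)=1$, the numerator of $y$ is even and the denominator has valuation $1$. If $\alpha(m)=2$, the numerator is divisible by $4$ and the denominator has valuation $2$. This proves the claim, and $Z\in\Lambda^{\Diff}_{2m}$ by Lemma \ref{smoothlemma}.

Choose an odd integer $u$ such that $u^2Z$ is represented by a smooth manifold. Since $u^2\equiv1 \bmod 8$, the class
\[
N=u^2Z-\frac{u^2-1}{8}\,W_{2m}
\]
is represented by a PL manifold. It has signature $1$, Pontryagin algebra $\Q[p_m]/(p_m^3)$, and $\phi_N=\langle u^2\rangle\cong\langle1\rangle$. Theorem \ref{surgerythm} with $V=0$ gives a simply connected PL rational projective plane with $p_m^2=u^2$. There are infinitely many choices of $u^2$. They give different homeomorphism types, by the topological invariance of rational Pontryagin classes.
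\end{proof}

\begin{remark}\label{24remark}
Let $M_0^{4i}$ be the Kervaire--Milnor manifolds, as in \cite[Section 3]{HH}. Then $M_0^{12}$ has $p_3=2^7\cdot945$ and signature $2^8\cdot31$, while $M_0^{24}$ has $p_6=2^{12}\cdot638512875$ and signature $2^{13}\cdot1414477$. The class
\[
X=\frac{M_0^{12}\times M_0^{12}}{2^{15}}+\frac{3M_0^{24}}{2^{13}}
\]
has $p_3^2=945^2$, $p_6=958215825$ and signature $4245353$. It is integral away from $2$ by its form, and at $2$ by Lemma \ref{smoothlemma}. So $X-530669\,W_6$ is a PL class of signature $1$, and it is represented by a $24$ dimensional rational projective plane.
\end{remark}

\begin{proof}[Proof of Corollary \ref{tablecoro}]
The first row follows from Theorem \ref{planethm}. In the other rows $k$ is odd. The conditions are sufficient by Theorem \ref{sizethm}(2), applied to the algebras (\ref{monomialeq}) of the decompositions
\[
\begin{gathered}
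3=1+2,\qquad 5=1+4,\qquad 9=1+8,\qquad 7=1+2\cdot3,\\
11=1+2\cdot5=1+2+8,\qquad 13=1+2\cdot6=1+4+8.
\end{gathered}
\]
In each of these algebras every $R_i$ has rank at most one.

For necessity we use Theorem \ref{degreethm}(1). One term of the decomposition is $1$. The others are powers of $2$ or are among $2\cdot3$, $2\cdot5$, $2\cdot6$. If they are all powers of $2$, then merging equal ones shows that each binary summand of $k-1$ is a partial sum, and so is that summand plus $1$. This gives the partial sum $3$ for $k=7$, the sums $2,3$ for $k=11$, and the sums $4,5$ for $k=13$. Otherwise $3$ is a partial sum for $k=7$, $5$ is one for $k=11$, and $6$ is one for $k=13$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gapcoro}]
A decomposition has at least $1+\sum q(n_j)$ partial sums. In the smooth case $\alpha(k)\leq\sum\alpha(n_j)\leq\sum q(n_j)$, so the first claim follows from Theorem \ref{degreethm}(1). For the second, $k/4$ is PL-admissible with $q(k/4)=4$. Apply Theorem \ref{sizethm}(2) with $R=\Zt[y]/(y^5)$ and $b_{2k}=5$.
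\end{proof}

\section{Bases of cobordism at the prime $2$}\label{basissec}
Write $\sum p_i=\prod_l(1+x_l)$ with formal roots $x_l$ of weight one, and put $s_n=\sum_l x_l^n$. The total $L$-class is $L=\prod_l Q(x_l)$, where $Q(x)=\sqrt{x}/\tanh\sqrt{x}$. We have
\[
Q(x)=\sum_{n\geq0}\frac{2^{2n}B_{2n}}{(2n)!}x^n,\qquad
\log Q(x)=\sum_{n\geq1}c_nx^n,\qquad c_n=\frac{2^{2n}(2^{2n-1}-1)B_{2n}}{n\,(2n)!}.
\]
The coefficient of $p_n$ in $L_n$ is $\beta_n=(-1)^{n-1}nc_n$. For $n\geq 1$ one has $\nu(B_{2n})=-1$ and $\nu((2n)!)=2n-\alpha(n)$. So $Q$ has coefficients in $\Zt$, and
\begin{equation}\label{valeq}
\nu(c_n)=\alpha(n)-1-\nu(n),\qquad \nu(\beta_n)=\alpha(n)-1.
\end{equation}

Put $\lambda_n=c_ns_n$. Then $\log L=\sum\lambda_n$ and $\Q[p]=\Q[\lambda_1,\lambda_2,\ldots]$. Put also $W_1=8[\CP^2]$ and $e_n=W_n/8$. The classes $\lambda_n$ are additive under Whitney sum. On $W_n$, the class $\lambda_n$ has value $8$ and the lower $\lambda_i$ vanish. Hence, in multi-index notation, the monomials $\lambda^J$ and the classes $e^J/J!$ are dual bases of $\Q[p]$ and $\Omega$.

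We need two consequences of this. First, let $H$ be a commutative graded $\Q$-algebra and $\ell_n\in H_n$. For $c\in\Q[\lambda]$,
\begin{equation}\label{expeq}
\Big\langle c,\ \exp\sum_n\ell_ne_n\Big\rangle=c(\ell_1,\ell_2,\ldots).
\end{equation}
Second, let $\kappa_n$ be new variables of weight $n$. Let $c^\sharp\in\Q[p,\kappa]$ be obtained from $c$ by the substitution $\lambda_n\mapsto\lambda_n+8\kappa_n$, and write $c^\sharp=\sum_Jc_J\kappa^J$ with $c_J\in\Q[p]$. For $X\in\Omega$,
\begin{equation}\label{sharpeq}
\big\langle c,\ X\cdot W^J/J!\big\rangle=\langle c_J,X\rangle.
\end{equation}

\begin{lemma}\label{smoothlemma}
The products of the $\CP^{2n}$ form a $\Zt$-basis of $\Lambda^{\Diff}$. A class in $\Omega_k$ lies in $\Lambda^{\Diff}_k$ if and only if all its Pontryagin numbers lie in $\Zt$.
\end{lemma}
\begin{proof}
The monomial symmetric functions in the $x_l$ form a basis of $\Z[p]_k$. Their values on the products $\CP^{2n_1}\times\cdots\times\CP^{2n_r}$ form a triangular matrix with diagonal entries $\prod(2n_j+1)$; see \cite[Section 16]{MS}. This matrix is invertible over $\Zt$. So these products form a basis of $\mathrm{Hom}(\Zt[p]_k,\Zt)$, which contains $\Lambda^{\Diff}_k$.
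\end{proof}

\begin{theorem}[Madsen--Milgram \cite{MM74,MM79}; see also \cite{BMM}]\label{MMthm}
We have
\[
\Lambda^{\PL}=\Lambda^{\Top}=\Zt\big[\CP^{2n}\mid\alpha(n)<\nu(n)+4\big]\otimes\Gamma\big[W_n\mid\alpha(n)\geq\nu(n)+4\big],
\]
where $\Gamma$ is the divided power algebra over $\Zt$, generated by the classes $W_n^j/j!$.
\end{theorem}

The divided powers of the other $W_n$ also belong to this ring.

\begin{lemma}\label{dividedlemma}
For all $n$ and $j$, $W_n^j/j!\in\Lambda^{\PL}$.
\end{lemma}
\begin{proof}
At the prime $2$ the spectrum $MS\Top$ is a wedge of Eilenberg--Mac Lane spectra \cite{BLP}. So $\Lambda^{\Top}$ is the image of $H_\ast(BS\Top;\Zt)$ in $\Omega$. At the prime $2$ the space $G/\Top$ is a product of Eilenberg--Mac Lane spaces. The fundamental classes $K_{i}\in H^{4i}(G/\Top;\Zt)$ can be chosen so that the rational $L$-class pulls back to $1+8\sum K_{i}$; see \cite{MoS} and \cite[Chapter 4]{MM79}.

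Let $x$ generate $H^2(\CP^\infty;\Z)$. The series $(\exp(8x^{2n})-1)/8$ has coefficients in $\Zt$. So there is a map $\CP^\infty\to(G/\Top)_{(2)}$ that pulls $L$ back to $\exp(8x^{2n})$. It sends $\lambda_n$ to $8x^{2n}$ and the other $\lambda_i$ to zero. By (\ref{expeq}), the generator of $H_{4nj}(\CP^\infty)$ maps to $W_n^j/j!$. This class therefore lies in $\Lambda^{\Top}=\Lambda^{\PL}$.
\end{proof}

\section{The $L$-class modulo $2$}\label{Lsec}
In this section we prove Theorem \ref{Lthm}. The tool is the Artin--Hasse exponential
\[
E(x)=\exp\sum_{j\geq0}\frac{x^{2^j}}{2^j}=1+x+\cdots\in\Zt[[x]],\qquad E(x)^2\equiv E(x^2)\bmod 2.
\]
The splitting of $\Zt[p]$ that it provides is the standard one by Witt vectors \cite{Husemoller}. For $n\geq1$ put
\[
U_n=\prod_lE(x_l^n)=\exp\sum_{j\geq0}\frac{s_{2^jn}}{2^j}.
\]
Its homogeneous components lie in $\Zt[p]$, and $U_{2n}\equiv U_n^2\bmod 2$.

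\begin{lemma}\label{factorlemma}
There are $2$-adic integers $g_m$, for $m$ odd, with $\nu(g_m)=\alpha(m)-1$ and
\[
L\equiv\prod_{m\ \mathrm{odd}}U_m^{\,g_m}\mod 2.
\]
\end{lemma}
\begin{proof}
Modulo $2$ we have $E(x^m)^{2^j}\equiv1+x^{2^jm}+\cdots$. By successive approximation, there are $g_m\in\Z_2$ and $h\in x\Z_2[[x]]$ with
\[
Q(x)=(1+2h(x))\prod_{m\ \mathrm{odd}}E(x^m)^{g_m}.
\]
Taking the product over the roots $x_l$ gives the congruence. Now take logarithms. All coefficients of $\log(1+2h)$ are even, so $2^jc_{2^jm}\equiv g_m\bmod 2^{j+1}$. By (\ref{valeq}), $2^jc_{2^jm}$ has valuation $\alpha(m)-1$ for every $j$. Taking $j$ large gives $\nu(g_m)=\alpha(m)-1$.
\end{proof}

In any bounded range of weights, this congruence depends only on the $g_m$ modulo a large power of $2$. So we may treat the $g_m$ as positive integers.

We now define
\[
T=\begin{cases}\Zt[p]&\text{if }\CAT=\Diff,\\ \{c\in\Q[p]\mid c^\sharp\in\Zt[p,\kappa]\}&\text{if }\CAT=\PL,\Top.\end{cases}
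\]
This is a graded $\Zt$-algebra, and setting $\kappa=0$ shows that $T\subset\Zt[p]$. For an odd integer $m$, put $m'=2^{t(m)}m$. The admissible integers are exactly the $2^im'$ with $m$ odd and $i\geq0$.

\begin{lemma}\label{Tlemma}
The homogeneous components of $L$ and of each $U_{m'}$ lie in $T$, and
\[
L\equiv\prod_{m\ \mathrm{odd}}U_{m'}^{\,g_m/2^{t(m)}}\mod 2T.
\]
\end{lemma}
\begin{proof}
For $\CAT=\Diff$ this is Lemma \ref{factorlemma}. In the other cases, $s_n=\lambda_n/c_n$ gives
\[
L^\sharp=L\cdot\exp\sum_n8\kappa_n,\qquad
U_{m'}^\sharp=U_{m'}\cdot\exp\sum_{j\geq0}\frac{8}{2^jc_{2^jm'}}\,\kappa_{2^jm'}.
\]
By (\ref{valeq}), the coefficient $8/(2^jc_{2^jm'})$ has valuation $4-\alpha(m)+t(m)\geq1$. Since $2^i/i!$ is even for $i\geq1$, both exponentials are $2$-integral and congruent to $1$ modulo $2$. So $L$ and $U_{m'}$ have components in $T$, and
\[
L^\sharp\equiv L,\qquad U_{m'}^\sharp\equiv U_{m'}\equiv U_m^{2^{t(m)}}\mod 2\Zt[p,\kappa].
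\]
Let $D$ be a homogeneous component of the difference of the two sides in the statement. By Lemma \ref{factorlemma}, $D^\sharp\in2\Zt[p,\kappa]$. Hence $D/2\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lthm}]
Part (1) is clear for smooth manifolds. In the other categories we check it on a basis. By Theorem \ref{MMthm}, $\Lambda^{\CAT}$ is spanned by classes $X\cdot W^J/J!$ with $X$ smooth. For $c\in T$ we have $c_J\in\Zt[p]$, so (1) follows from (\ref{sharpeq}).

For (2), fix an odd $m$. Since $E(x)=1+x+\cdots$ has coefficients in $\Zt$, induction on the weight gives a unique factorization
\[
U_{m'}=\prod_{n\geq1}E(w_n),\qquad w_n\in T_n.
\]
We claim that $w_n=0$ unless $n=2^im'$ for some $i\geq0$. If $n$ were the least counterexample, then the weight $n$ component of $\log U_{m'}$ would be $w_n$. But $\log U_{m'}$ is concentrated in the weights $2^im'$. This proves the claim.

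Put $z_n=w_n$ for $n=2^im'$. As $m$ varies, this defines $z_n$ for every admissible $n$. For such $n$, the exponent $g_m/2^{t(m)}$ is $q(n)$ times an odd number $v_n$. By Lemma \ref{Tlemma},
\[
L\equiv\prod_{n}E(z_n)^{q(n)v_n}\equiv\prod_{n}E\big(z_n^{q(n)}\big)^{v_n}\mod 2T,
\]
where $n$ runs over the admissible integers. Taking the component of weight $k$ proves (2).
\end{proof}

\section{Cobordism classes with odd signature}\label{constrsec}
In this section we prove Theorem \ref{classthm}. For each admissible $n$ we construct a series
\[
G_n(y)=\exp\sum_{j\geq0}\ell_j\,y^{2^j}e_{2^jn},\qquad \ell_j\in\Q,
\]
in a variable $y$ of weight $n$, such that
\begin{equation}\label{curveeq}
G_n(y)\in\Lambda^{\CAT}[[y]],\qquad \Sig\, G_n(y)\equiv1+y^{q(n)}+(\text{higher terms})\mod2.
\end{equation}
Here the signature is applied to each coefficient. We then multiply these series together.

\subsection{Step $1$: the smooth series}
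Write $n=2^am$ with $m$ odd. Define a graded homomorphism $\theta:\Q[p]\to\Q[y]$ by
\[
\theta(s_{2^jn})=2^ay^{2^j}\quad(j\geq0),\qquad\theta(s_i)=0\quad\text{for all other }i.
\]
Put $G^{\Diff}_n(y)=\exp\sum_i\theta(\lambda_i)e_i$. Thus
\begin{equation}\label{elleq}
\ell_j=2^ac_{2^jn},\qquad\nu(\ell_j)=\alpha(n)-1-j.
\end{equation}
By Newton's formula,
\[
\sum_i(-1)^i\theta(p_i)=\exp\Big(-\sum_i\frac{\theta(s_i)}{i}\Big)=E(y)^{-1/m}\in\Zt[[y]].
\]
So by (\ref{expeq}), all Pontryagin numbers of all coefficients of $G^{\Diff}_n(y)$ lie in $\Zt$. By Lemma \ref{smoothlemma} these coefficients lie in $\Lambda^{\Diff}$.

Moreover $\theta(U_m)=E(y)$, and $\theta(U_{d})=1$ for every odd $d\neq m$. Lemma \ref{factorlemma} gives
\[
\Sig\,G^{\Diff}_n(y)=\theta(L)\equiv E(y)^{g_m}\equiv1+y^{2^{\alpha(n)-1}}+\cdots\mod2.
\]
This proves (\ref{curveeq}) in the smooth case. It also proves it in the PL case when $\alpha(n)\leq3$.

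\subsection{Step $2$: the PL series}
Let $n$ be PL-admissible with $t=\alpha(n)-3>0$, and write $n=2^tn_0$. Start from $G^{\Diff}_{n_0}(x)$, where $x$ has weight $n_0$. By (\ref{elleq}),its coefficients $\ell_j$ are divisible by $8$ in $\Zt$ for $j<t$. By Lemma \ref{dividedlemma}, the series
\[
F(x)=\exp\Big(-\sum_{j<t}\frac{\ell_j}{8}\,x^{2^j}W_{2^jn_0}\Big)
\]
has coefficients in $\Lambda^{\PL}$. Its signature $\exp(-\sum_{j<t}\ell_jx^{2^j})$ is congruent to $1$ modulo $2$. In the product
\[
F(x)\,G^{\Diff}_{n_0}(x)=\exp\sum_{j\geq t}\ell_j\,x^{2^j}e_{2^jn_0}
\]
only powers of $y=x^{2^t}$ occur. We take this product as $G_n(y)$. Modulo $2$ its signature is
\[
1+x^{2^{\alpha(n)-1}}+\cdots=1+y^4+\cdots.
\]
Since $q(n)=4$, this proves (\ref{curveeq}).

\subsection{Step $3$: the choice of a product}
Let $R$ be a $\CAT$-algebra with elements $y_j\in R_{n_j}$ as in the definition. Let $\mu:R_k\to\Zt$ be the isomorphism with $\mu(\prod y_j^{q(n_j)})=1$, extended by zero on the other weights. For a subset $I\subset\{1,\ldots,r\}$ put
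\[
Z_I=\mu\Big(\prod_{j\in I}G_{n_j}(y_j)\Big)\in\Lambda_k^{\CAT}.
\]
The product has the form $\exp\sum_i\ell_ie_i$ with $\ell_i\in R_i\otimes\Q$. By (\ref{expeq}), the Pontryagin numbers of $Z_I$ are obtained by composing a graded ring homomorphism $\Q[p]\to R\otimes\Q$ with $\mu$. So if $Z_I\neq0$, then $A_i(Z_I)$ is a subquotient of $R_i\otimes\Q$ for all $i$.

The signature is multiplicative, and $\sum q(n_j)n_j=k$. Hence (\ref{curveeq}) gives
\[
\sum_I(-1)^{r-|I|}\,\Sig(Z_I)=\mu\Big(\prod_{j=1}^r\big(\Sig\,G_{n_j}(y_j)-1\big)\Big)\equiv\mu\Big(\prod_{j=1}^ry_j^{q(n_j)}\Big)=1\mod2.
\]
So some $Z_I$ has odd signature. This completes the proof of Theorem \ref{classthm}. \hfill$\Box$

\appendix
\section{Rational surgery}\label{surgerysec}
For smooth manifolds, Theorem \ref{surgerythm} is a case of the realization theorem of Barge \cite{Barge} and Sullivan \cite[Section 13]{Sullivan}. Since we need it for PL manifolds too, we give their argument in a form that covers both categories. We use the basic facts on surgery in \cite[Chapters 1 and 5]{Wall}.

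Let $H=A(N)\oplus V$. This is a Poincar\'e duality algebra with $H^1=0$. Let $\mu$ be the functional on $H^{4k}$ given by evaluation on $N$. Choose a simply connected rational space $X$ with $H^\ast(X;\Q)\cong H$ \cite{Sullivan}. The classes $p_i\in A_i(N)$ define a map from $X$ to $BS\CAT_{\Q}\simeq\prod_{i\geq1}K(\Q,4i)$. Let $B$ be the homotopy pullback of
\[
X\longrightarrow BS\CAT_{\Q}\longleftarrow BS\CAT.
\]
The fibre of $B\to BS\CAT$ is a simply connected rational space. So $B$ is simply connected, and $B\to BS\CAT$ is a mod $p$ homology isomorphism for every prime $p$. The map $B\to X$ is a rational equivalence.

\smallskip
\noindent\emph{A normal map.} Consider the bordism theory of manifolds with a lift of the stable tangent bundle to $B$. The cofibre of the map from its Thom spectrum to $MS\CAT$ is bounded below and has no mod $p$ homology. So its homotopy groups are rational vector spaces, namely $H_\ast(BS\CAT,B;\Q)$. The class of $N$ in $H_{4k}(BS\CAT;\Q)$ is the image of $\mu\in H_{4k}(B;\Q)$. Hence $[N]$ maps to zero in the cofibre. After a cobordism, we therefore have a normal map $f:N\to B$. Evaluating $L_k$ and using $\sigma\neq0$ shows that $f_\ast[N]=\mu$. In particular $f^\ast$ is injective on rational cohomology, and this remains true after surgery.

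\smallskip
\noindent\emph{Below the middle dimension.} By surgery we make $N$ connected and simply connected. Suppose that $\pi_i(f)\otimes\Q=0$ for $i\leq r$, where $r<2k$. By the rational Hurewicz theorem, $\pi_{r+1}(f)\otimes\Q\cong H_{r+1}(f;\Q)$, which is finite dimensional. Surgery on finitely many framed embedded $r$-spheres kills this group and does not change the lower ones. We thus reach $\pi_i(f)\otimes\Q=0$ for $i\leq2k$. By Poincar\'e duality, $f$ is now a rational homology isomorphism except in degree $2k$. Its kernel in that degree is
\[
K\cong H_{2k+1}(f;\Q)\cong\pi_{2k+1}(f)\otimes\Q.
\]

\smallskip
\noindent\emph{The middle dimension.} The rational intersection form of $N$ is the orthogonal sum of $K$ and $\phi_N\oplus\psi$. It comes from a unimodular integral form, so its Witt class is $\sigma\langle1\rangle$ \cite[Chapter V]{Serre}. By the hypothesis on $\psi$, the form $K$ is hyperbolic.

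If $K\neq0$, choose a non-zero isotropic vector $v\in K$ that comes from $\pi_{2k+1}(f)$. It is represented by a framed immersed $2k$-sphere. Twice its self-intersection number is $v\cdot v=0$. Since $N$ is simply connected and $4k\geq8$, the sphere can be taken to be embedded. As $v\neq0$ in $H_{2k}(N;\Q)$, surgery on it lowers $b_{2k}(N)$ by $2$ and leaves the other Betti numbers unchanged. The result is again simply connected, and $f$ is again a rational homology isomorphism outside degree $2k$. After finitely many such surgeries $K=0$, and $f^\ast:H\to H^\ast(N;\Q)$ is an isomorphism. This proves Theorem \ref{surgerythm}. \hfill$\Box$

\end{document}
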